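\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\cV{{\cal V}}
\def\gF{\mathfrak F}
\def\br{{\mathbb R}}
\def\bc{{\mathbb C}}
\def\b{\beta}
\def\D{\Delta}
\def\l{\lambda}
\def\L{\Lambda}
\def\f{\varphi}
\def\o{\omega}
\def\O{\Omega}
\def\Ppo{{\cal P}_+^\uparrow}
\def\im{\mathop{\rm Im}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\title{\huge Sharp Energy Bounds\\ for the Bisognano-Wichmann Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guido and Longo characterized the Bisognano-Wichmann property of a
Poincar\'e covariant net by the condition
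$\cA(\cS)\O\subset D(e^{-\pi K})$, where $K$ is the boost generator of a
wedge $W$ and $\cS$ is either $W$ or, given the spectrum condition, a
spacelike cone in $W$. We show that for $\cS=W$ no rate of decay is
needed. It is enough that, for a single $r$, the probability of a boost
energy below $-r$ stays bounded away from $1$ on the states localized in
$W$. This comes from a zero-one law for ergodic states, which also shows
that faithful ergodic $\b$-holomorphic states are KMS states.

For local nets in at least two space dimensions, we replace the cone by
a double cone and $\pi$ by $\pi/2$. The domain condition is needed only
on a generating set of observables and their small Lorentz transforms,
with no uniform bound, and in this form $\pi/2$ is optimal. For a
translated wedge every positive exponent suffices. Without locality, or
in one space dimension, the exponent $\pi$ for cones cannot be lowered.
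\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}
This paper asks how much one has to know about the boost energy of
localized states in order to deduce the Unruh effect. We start from the
main theorem of Guido and Longo \cite{GL}, weaken its hypotheses in two
directions, and show by examples where the weakening must stop.

{\it The boundedness criterion.}
Let $\cA$ be a Poincar\'e covariant net of von Neumann algebras on
$\br^{d+1}$ with vacuum $\O$. Let $K$ be the generator of the boosts
preserving the wedge $W=\{x_1>|x_0|\}$, and $\D$ the modular operator of
$(\cA(W),\O)$. The Bisognano-Wichmann property is the identity
\begin{equation}\label{BW}
\D=e^{-2\pi K}.
\end{equation}
It holds for finite-component Wightman fields \cite{BW}, but it does not
follow from the general axioms. It implies, for $0<\l\leq\pi$ and every
region $\cO\subset W$, the energy bound
\begin{equation}\label{EB}
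\cA(\cO)\O\subset D(e^{-\l K}).
\end{equation}
By the closed graph theorem, (\ref{EB}) is the same as the boundedness
of the set $e^{-\l K}\cA(\cO)_1\O$, where the subscript denotes the unit
ball.

Theorem 2.2 of \cite{GL} is a converse for $\l=\pi$. It derives
(\ref{BW}) from (\ref{EB}) when $\cO=W$, and also when $\cO$ is a
spacelike cone and the spectrum condition holds. The Hawking temperature
thus appears in the hypothesis as well as in the conclusion. To our
knowledge this has remained the best criterion of its kind, cf.\
\cite[Sect.~10.3]{LMR}. Other derivations of (\ref{BW}) have a different
input: wedge duality and a reality condition \cite{Bo98}, asymptotic
completeness \cite{Mu,DM}, an algebraic condition on the Poincar\'e
representation \cite{Mo}, or a spectrum condition for a generating cone
in the Lie algebra, as is available in conformal theories \cite{MNO}.

{\it Ergodic states and a zero-one law.}
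For a stationary state $\o$ of a von Neumann algebra, let $p(r)$ be the
best probability with which a unitary of the algebra lowers the energy
by more than $r$. We prove that, if $\o$ is faithful and ergodic, then
either $p(r)=1$ for every $r$ or $\o$ is a KMS state (Theorem
\ref{zeroone}). In particular a faithful ergodic state which is
$\b$-holomorphic in the sense of \cite{GL} is in equilibrium. The
corresponding results in \cite{GL,Ku}, which do not assume ergodicity,
require an exponential bound with constant $1$ on all tensor powers.

For nets it follows that (\ref{BW}) is equivalent to $p(r)<1$ for a
single $r$ (Theorem \ref{wedge}). So for $\cO=W$ any $\l>0$ may be used
in (\ref{EB}), and the exponential may even be replaced by any function
diverging at $-\infty$. Neither locality nor positivity of the energy is
assumed.

{\it Locality and the exponent $\pi/2$.}
One would like to have the same statement for spacelike cones. In the
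generality of \cite{GL} it is false, in every dimension and for every
$\l<\pi$ (Proposition \ref{ex1}). The situation changes if the net is
local and $d\geq2$. Then $\l=\pi/2$ suffices, $\cO$ may be a double
cone, and the domain condition has to be checked only on a generating
set of observables and their small Lorentz transforms (Theorem
\ref{half} and Corollary \ref{cones}). The last statement fails for
every $\l<\pi/2$ (Proposition \ref{ex2}). Combining the two methods, we
allow every $\l>0$ when $\cO$ is a translate of $W$, however far from
the edge (Theorem \ref{shift}).

For positive energy nets with the Reeh-Schlieder property, the exponents
that we know to imply (\ref{BW}) are the following.
\begin{center}
\begin{tabular}{l|l|l}
condition imposed on & arbitrary nets & local nets, $d\geq2$\\ \hline
the wedge $W$ & every $\l>0$ & every $\l>0$\\
a translated wedge & $\pi$ \cite{GL}, now optimal & every $\l>0$\\
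a spacelike cone & $\pi$ \cite{GL}, now optimal & $\pi/2$\\
a double cone & & $\pi/2$\\
a generating set & & $\pi/2$, optimal
\end{tabular}
\end{center}

{\it Sources of the arguments.}
The use of the Pisier-Haagerup inequality, and of the difference between
$K$ and the modular Hamiltonian, is taken from \cite{GL}. Confining a
joint spectrum to a line because it generates a group is the method of
Pusz and Woronowicz \cite{PW}, which Kuckert \cite{Ku} applied to
complete $\b$-boundedness. A rotation exchanging $W$ and $W'$ is
combined with locality in \cite{Mo}, under a different hypothesis. The
value $\pi/2$ marks the boundary of the crown domain of the Lorentz
group \cite{KS}, which is used in \cite{FNO} to construct nets
satisfying (\ref{BW}).

Section 1 concerns a single von Neumann algebra with a group of
symmetries. Section 2 contains the results on nets and the examples.

\section{Energy bounds and the modular group}
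\subsection{General properties}
In this section $\cM$ is a von Neumann algebra on $\cH$ with a cyclic
and separating unit vector $\O$, and $\o=(\cdot\,\O,\O)$. The Tomita
operator is $S=J\D^{1/2}$, and we set $G=-\log\D$ and
$\cK=\overline{\cM_{sa}\O}$. Recall from modular theory that
\begin{equation}\label{real}
\xi\in\cK\iff\D^{1/2}\xi=J\xi,\qquad
(\chi,\cK)\subset\br\iff\D^{-1/2}\chi=J\chi .
\end{equation}

A {\it flow} will be a one-parameter unitary group $e^{itK}$ that fixes
$\O$ and implements automorphisms $\alpha_t$ of $\cM$. It commutes with
$\D$ and $J$, so that $K$ and $G$ commute strongly and $JKJ=-K$. The
flow is {\it ergodic} if $\ker K=\bc\O$. In that case
\begin{equation}\label{mean}
\frac1\tau\int_0^\tau\alpha_t(X)\,{\rm d}t\longrightarrow\o(X)1
\quad\text{strongly as }\tau\to\infty,\qquad X\in\cM .
\end{equation}
Indeed the means are bounded, and they converge on $\cM'\O$ by the mean
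ergodic theorem.

\begin{Thm}\label{PH}{\rm \cite{Pi,Ha}.}
For every bounded linear map $\Phi$ of a C$^*$-algebra into a Hilbert
space there are states $\f,\psi$ such that, for all $X$,
\[
\|\Phi(X)\|^2\leq\|\Phi\|^2\big(\f(X^*X)+\psi(XX^*)\big).
\]
\end{Thm}

In \cite{GL} the two states are identified with $\o$ under the
assumption $\|\Phi\|=\|\Phi(1)\|$. Ergodicity makes that assumption
unnecessary.

\begin{Lemma}\label{L2}
Let $B$ be a bounded operator commuting with an ergodic flow, and set
$C=\sup_{X\in\cM_1}\|BX\O\|$. Then
\[
\|B\xi\|^2\leq C^2\big(\|\xi\|^2+\|\D^{1/2}\xi\|^2\big),
\qquad\xi\in D(\D^{1/2}).
\]
\end{Lemma}
\begin{proof}
Apply Theorem \ref{PH} to $\Phi(X)=BX\O$, and split $\f=\f_n+\f_s$ and
$\psi=\psi_n+\psi_s$ into normal and singular parts. Every nonzero
projection of $\cM$ majorizes a nonzero projection on which the singular
functional $\f_s+\psi_s$ vanishes \cite[Thm.~III.3.8]{Ta}. The finite
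sums from a maximal orthogonal family of such projections form a net
$e\nearrow1$ with $\f_s(e)=\psi_s(e)=0$. Writing the inequality for
$eXe$ and passing to the limit, we get
\[
\|BX\O\|^2\leq C^2\big(\f_n(X^*X)+\psi_n(XX^*)\big),\qquad X\in\cM .
\]
The left side does not change if $X$ is replaced by $\alpha_t(X)$.
Averaging in $t$ and using (\ref{mean}), we may therefore replace $\f_n$
and $\psi_n$ by $\o$. This is the assertion for $\xi=X\O$, and $\cM\O$
is a core for $\D^{1/2}$.
\end{proof}

\subsection{Ergodicity and KMS condition}
Fix an ergodic flow $e^{itK}$ and let $\Sigma\subset\br^2$ be the joint
spectrum of $(K,G)$. The next lemma is a known property of ergodic
actions, cf.\ \cite{St}.

\begin{Lemma}\label{group}
$\Sigma$ is a subgroup of $\br^2$.
\end{Lemma}
\begin{proof}
Conjugation by $J$ shows that $\Sigma=-\Sigma$. Let
$\gamma,\gamma'\in\Sigma$ and $\varepsilon>0$. Choose a smooth function
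$f$ supported within distance $\varepsilon$ of $\gamma$, with
$f(\gamma)\neq0$, and $X_0\in\cM$ with $f(K,G)X_0\O\neq0$. Integrating
${\rm Ad}\,e^{i(tK+sG)}(X_0)$ against the Fourier transform of $f$, we
get $X\in\cM$ with $X\O=f(K,G)X_0\O$ and with Arveson spectrum in the
support of $f$.

Let $\xi$ be a unit vector with spectral support within $\varepsilon$ of
$\gamma'$. Each vector $\alpha_t(X)\xi$ has spectral support within
$2\varepsilon$ of $\gamma+\gamma'$. By (\ref{mean}) the means of
$\|\alpha_t(X)\xi\|^2$ tend to $\|X\O\|^2>0$, so one of these vectors is
nonzero. As $\Sigma$ is closed, $\gamma+\gamma'\in\Sigma$.
\end{proof}

For $r>0$ let $E_r$ be the spectral projection of $K$ for
$(-\infty,-r)$, and set
\begin{equation}\label{pr}
p(r)=\sup_{X\in\cM_1}\|E_rX\O\|^2 .
\end{equation}
By the Russo-Dye theorem the supremum may be taken over the unitaries,
which gives the interpretation mentioned in the Introduction.

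\begin{Thm}\label{zeroone}
Let $e^{itK}$ be an ergodic flow. If $p(r)<1$ for some $r>0$, then
$\D=e^{-\b K}$ for some $\b\in[0,\infty)$, and $p(r)\leq e^{-\b r}$ for
all $r>0$.
\end{Thm}
\begin{proof}
Apply Lemma \ref{L2} to $B=E_r$ and to unit vectors whose spectral
supports shrink to a point of $\Sigma$. This gives
\begin{equation}\label{lower}
p(r)\geq\frac1{1+e^{-h}}\qquad\text{whenever }(k,h)\in\Sigma,\ k<-r .
\end{equation}
If $\Sigma$ contained a point with $k<0<h$, then (\ref{lower}) applied
to its multiples would give $p(r)=1$ for all $r$. So $\Sigma$ misses the
quadrant $\{k<0<h\}$. This quadrant contains arbitrarily large discs,
hence it meets every lattice of rank two. By Lemma \ref{group}, $\Sigma$
therefore lies on a line through the origin.

If $K=0$, then $\cH=\bc\O$ and there is nothing to prove. Otherwise the
line is $h=\b k$, and $\b\geq0$ because $\Sigma$ is symmetric and misses
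the quadrant. Thus $G=\b K$. Finally, for $X\in\cM_1$,
\[
\|E_rX\O\|^2\leq e^{-\b r}\|\D^{1/2}X\O\|^2
=e^{-\b r}\|X^*\O\|^2\leq e^{-\b r}.\qedhere
\]
\end{proof}

\begin{Cor}\label{holo}
Let $e^{itK}$ be an ergodic flow and $f$ a Borel function with
$|f(k)|\to\infty$ as $k\to-\infty$. If $\cM\O\subset D(f(K))$, then
$p(r)\to0$ as $r\to\infty$, and $\o$ is a KMS state at an inverse
temperature $\b>0$. If $f(k)=e^{-\l k}$, one has $\b\geq2\l$.
\end{Cor}
\begin{proof}
By the closed graph theorem $\|f(K)X\O\|\leq C\|X\|$. Hence
$p(r)\leq C^2\sup_{k<-r}|f(k)|^{-2}\to0$ and Theorem \ref{zeroone}
applies. If $\cH=\bc\O$ we may choose $\b$ freely. Otherwise the
spectrum of $K$ is a nonzero group, so it contains points $k\to-\infty$.
For these, (\ref{lower}) gives $(1+e^{\b|k|})^{-1}\leq p(|k|-1)$, and
both bounds on $\b$ follow.
\end{proof}

\begin{rem}
By \cite[Lemma 1.2, Thm.~1.5]{GL}, a state of a C$^*$-algebra is
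$\b$-holomorphic exactly when $\cM\O\subset D(e^{-\b K/2})$ in its GNS
representation. So an ergodic state with separating GNS vector is
$\b$-holomorphic if and only if it is KMS at an inverse temperature at
least $\b$. For example, the product of two nontrivial mixing KMS states
at different temperatures is not $\b$-holomorphic for any $\b>0$.
Ergodicity cannot be omitted, since on a matrix algebra every invariant
state has $p(r)=0$ for large $r$.
\end{rem}

\subsection{Case where a Lorentz symmetry is present}
We now drop ergodicity, and consider a strongly continuous unitary
representation of $SO_0(1,2)$ fixing $\O$. Let $K$ and $K_2$ generate
the boosts in the directions $x_1$ and $x_2$, and let $R$ generate the
rotations. We orient the rotations so that, on smooth vectors,
\begin{equation}\label{Ad}
\begin{split}
e^{itK}K_2e^{-itK}&=\cosh t\,K_2+\sinh t\,R,\\
e^{itK}Re^{-itK}&=\cosh t\,R+\sinh t\,K_2 .
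\end{split}
\end{equation}
The spectrum of $R$ consists of integers, and $\Pi_j$ denotes the
projection onto $\ker(R-j)$. The unitary
$Z=e^{i\pi R}=\sum_j(-1)^j\Pi_j$ satisfies $ZKZ^*=-K$. We write
\[
A=e^{-\frac\pi2K},\qquad\xi_s=e^{isK_2}\xi .
\]
When $e^{itK}$ is a flow, $L$ denotes the selfadjoint closure of
$K-\frac1{2\pi}G$. Thus $\D=e^{-2\pi K}$ if and only if $L=0$.

Formally, (\ref{Ad}) at $t=i\pi/2$ says that $Ae^{isK_2}=e^{-sR}A$. On
the other hand $Z$ is a {\it real} function of $R$. The next proposition
rests on these two facts.

\begin{Prop}\label{key}
Assume that $e^{itK}$ is a flow and that $Z\cM Z^*\subset\cM'$. If
$\xi_s\in\cK\cap D(A)$ for all $s$ in a neighbourhood of $0$, then
$\xi\in\ker L$.
\end{Prop}
\begin{proof}
Let $F_n$ be the spectral projection of $K$ for $[-n,n]$. The function
$s\mapsto\|A\xi_s\|=\sup_n\|AF_n\xi_s\|$ is finite and lower
semicontinuous near $0$. By Baire's theorem there are points $s_0$,
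arbitrarily close to $0$, near which it is bounded. As $\ker L$ is
closed, it suffices to treat the vectors $\xi_{s_0}$. So we may assume
that $\psi_s=A\xi_s$ is bounded for $s$ in an open interval $I\ni0$.
Lemma \ref{wick} below then gives
\begin{equation}\label{ej}
\Pi_j\psi_s=e^{-js}\,\Pi_j\psi_0,\qquad s\in I,\ j\in\mathbb Z .
\end{equation}

Let $\zeta\in\cK\cap D(A)$ and put $\eta=ZA\zeta=A^{-1}Z\zeta$. Since
$\xi_s\in\cK$ and $Z\zeta\in\overline{\cM'_{sa}\O}$, the number
$(\psi_s,\eta)=(\xi_s,Z\zeta)$ is real. By (\ref{ej}) this means that
\[
\sum_{j\in\mathbb Z}e^{-js}\im(\Pi_j\psi_0,\eta)=0,\qquad s\in I .
\]
The series converges absolutely, because
$\sum_j|(\Pi_j\psi_s,\Pi_j\eta)|\leq\|\psi_s\|\,\|\eta\|$. It is thus a
Laurent series in $e^{-s}$ which converges in an annulus and vanishes on
a segment, so all its coefficients are zero. Consequently
\begin{equation}\label{reality}
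(A\xi,A\zeta)=(Z\psi_0,\eta)=\sum_j(-1)^j(\Pi_j\psi_0,\eta)\in\br .
\end{equation}

The projection $F_n$ commutes with $J$ and $\D$, so
$F_n\cK\subset\cK\cap D(A)$. Set $\chi=e^{-\pi K}F_n\xi$. By
(\ref{reality}), $(\chi,\zeta)=(A\xi,AF_n\zeta)$ is real for every
$\zeta\in\cK$. Using both parts of (\ref{real}) we obtain
\[
\D^{-1/2}e^{-\pi K}F_n\xi=J\chi=e^{\pi K}F_nJ\xi
=\D^{1/2}e^{\pi K}F_n\xi ,
\]
that is, $e^{-\pi L}F_n\xi=e^{\pi L}F_n\xi$. By the spectral theorem
$F_n\xi\in\ker L$, and we let $n\to\infty$.
\end{proof}

\subsubsection{Appendix. Boosts as imaginary rotations}
It remains to justify (\ref{ej}). Only the group representation is
involved.

\begin{Lemma}\label{wick}
Suppose that $\xi_s\in D(A)$ and that $\psi_s=A\xi_s$ is bounded for $s$
in an open interval $I\ni0$. Then $(\ref{ej})$ holds.
\end{Lemma}
\begin{proof}
Let $\phi$ be a smooth vector with $R\phi=j\phi$. Such vectors are dense
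in $\Pi_j\cH$, because $\Pi_j$ is an integral over the rotation group
and so preserves smoothness. Set
\[
\phi_n(z)=\sqrt{n/\pi}\int e^{-n(t-z)^2}e^{itK}\phi\,{\rm d}t,
\qquad\phi_n=\phi_n(0),
\]
so that $\phi_n(z)=e^{izK}\phi_n$ for $z\in\bc$. By (\ref{Ad}), the
vectors $K_2e^{itK}\phi$ and $Re^{itK}\phi$ are continuous in $t$ and
have norm $O(e^{|t|})$. Hence $K_2$ and $R$ may be applied under the
integral sign. The functions $K_2\phi_n(z)$ and $R\phi_n(z)$ are entire,
and $\phi_n\to\phi$, $R\phi_n\to j\phi$ as $n\to\infty$.

For real $t$, (\ref{Ad}) gives
\[
e^{itK}R\phi_n=\cosh t\,R\phi_n(t)+\sinh t\,K_2\phi_n(t).
\]
The right side is entire in $t$. So $R\phi_n\in D(A)$, and at $t=i\pi/2$
we find $AR\phi_n=iK_2A\phi_n$. Therefore
\[
\frac{\rm d}{{\rm d}s}(\psi_s,\phi_n)
=\frac{\rm d}{{\rm d}s}(\xi,e^{-isK_2}A\phi_n)
=(\xi_s,-iK_2A\phi_n)=-(\psi_s,R\phi_n).
\]
We integrate from $0$ to $s$ and let $n\to\infty$. The convergence is
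uniform on $I$ because $\psi_s$ is bounded, and we get
$(\psi_s,\phi)=(\psi_0,\phi)-j\int_0^s(\psi_u,\phi)\,{\rm d}u$. Thus
$(\psi_s,\phi)=e^{-js}(\psi_0,\phi)$.
\end{proof}

\section{Uniqueness of the Hawking temperature}
A {\it net} will be an isotonous map $\cO\mapsto\cA(\cO)$ into the von
Neumann algebras on $\cH$, defined on a Poincar\'e invariant family of
regions of $\br^{d+1}$ that includes wedges and spacelike cones. We
require the following.
\begin{itemize}
\item[$(a)$] $\cA$ is covariant under a strongly continuous unitary
representation $U$ of $\Ppo$.
\item[$(b)$] The $U$-invariant vectors are the multiples of a unit
vector $\O$, which is cyclic and separating for $\cA(W)$.
\item[$(c)$] $\cA(W+x)\neq\cA(W)$ for some $x$.
\end{itemize}
Conditions $(a)$ and $(b)$ are those of \cite{GL}. Condition $(c)$
discards degenerate cases: without it, any ergodic thermal system with
trivially acting translations would be a net in $d=1$.

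We put $\cM=\cA(W)$ and keep the notation of Section 1. The boosts of
$W$ are $\L(t)$, with $U(\L(t))=e^{itK}$, and $e_0,\dots,e_d$ is the
standard basis. The translations are
$T(x)=e^{i(P_0x_0-P_1x_1-\dots-P_dx_d)}$.

The net is {\it local} if $\cA(W')\subset\cA(W)'$. It has {\it positive
energy} if the spectrum of $T$ lies in the closed forward light cone and
the $T$-invariant vectors are the multiples of $\O$. In the latter case
$(c)$ is automatic when $\dim\cH>1$, since translations normalizing
$\cM$ would commute with $J$ and so have symmetric spectrum.

\subsection{A characterization without a rate of decay}
\begin{Thm}\label{wedge}
For a net in any dimension $d\geq1$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\D=e^{-2\pi K}$.
\item[$(ii)$] $\cA(W)\O\subset D(e^{-\l K})$ for some $\l>0$.
\item[$(iii)$] $\cA(W)\O\subset D(f(K))$ for some Borel function $f$
with $|f(k)|\to\infty$ as $k\to-\infty$.
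\item[$(iv)$] $\sup_{X\in\cA(W)_1}\|E_rX\O\|<1$ for some $r>0$.
\end{itemize}
If they hold, the spectrum of $T$ lies in the closed forward light cone.
\end{Thm}
\begin{proof}
We first recall Mautner's argument that $e^{itK}$ is ergodic. Let
$K\xi=0$. Then $\|U(g)\xi-\xi\|=\|U(\L(t)g\L(-t))\xi-\xi\|$ for all $t$,
so $\xi$ is fixed by every $g$ that the boosts contract to the identity
as $t\to+\infty$ or $t\to-\infty$. This covers the translations along
$e_1\pm e_0$ and, for $d\geq2$, the null rotations fixing one of these
vectors. Together with the boosts they generate $\Ppo$, so
$\xi\in\bc\O$.

The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear, and
$(iii)\Rightarrow(iv)$ is contained in Corollary \ref{holo}.

$(iv)\Rightarrow(i)$: By Theorem \ref{zeroone}, $\D=e^{-\b K}$ with
$\b\geq0$. We determine $\b$ by a standard analytic continuation, cf.\
\cite{Bo00}. Write $T(a(e_1\pm e_0))=e^{iaQ_\pm}$, and let $V$ be one of
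these unitaries with $a>0$. Then $V\cM V^*\subset\cM$, so $VS\subset SV$
and
\[
\D^{1/2}V\xi=JVJ\D^{1/2}\xi,\qquad\xi\in D(\D^{1/2}).
\]
If $\xi,\eta$ have bounded spectral support for $G$, the entire function
$(V\D^{iz}\xi,\D^{i\bar z}\eta)$ is bounded on the strip
$0\leq\im z\leq\frac12$. By the last formula it is bounded by
$\|\xi\|\,\|\eta\|$ on both boundary lines, hence on the whole strip. So
there is a contraction valued function $V(z)$, weakly continuous on the
strip and holomorphic inside, with $V(i/2)=JVJ$ and
\[
V(t)=\D^{-it}V\D^{it}=\exp(iae^{\pm\b t}Q_\pm),\qquad t\in\br .
\]
On vectors with bounded spectral support for $Q_\pm$, it follows that
$V(iy)=\exp(iae^{\pm i\b y}Q_\pm)$. These operators are contractions and
$V(i/2)$ is unitary, so
\begin{equation}\label{sin}
\pm\sin(\b y)\,Q_\pm\geq0\quad(0\leq y\leq\tfrac12),\qquad
\sin(\b/2)\,Q_\pm=0 .
\end{equation}

If $\b=0$, then $V=JVJ$. Hence $V\cM'V^*\subset\cM'$ and so
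$V\cM V^*=\cM$. All translations would then normalize $\cM$, against
$(c)$. Thus $\b>0$. By $(c)$ again, one of $Q_\pm$ is nonzero. So
(\ref{sin}) shows that $\sin(\b y)$ does not change sign on
$[0,\frac12]$ and vanishes at $\frac12$, which forces $\b=2\pi$.

Finally (\ref{sin}) gives $\pm Q_\pm\geq0$. These operators generate the
translations along $e_0\pm e_1$, and Lorentz covariance yields the
spectrum condition.
\end{proof}

\begin{rem}
Suppose that the translates along the edge of a cone $\cS\subset W$ form
a directed family whose algebras generate $\cA(W)$, as in the last part
of \cite[Thm.~2.2]{GL}. These translations commute with $K$, so by
Kaplansky's theorem the supremum in $(iv)$ may be taken over
$\cA(\cS)_1$. Hence $\cA(\cS)$ may replace $\cA(W)$ in $(ii)$--$(iv)$.
\end{rem}

\subsection{Local nets}
Let $d\geq2$, and let $e^{isK_2}=U(\L_2(s))$ be the boosts in the
direction $x_2$. For $\l>0$, denote by $\gF_\l$ the set of selfadjoint
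$X\in\cA(W)$ such that
\[
e^{isK_2}Xe^{-isK_2}\in\cA(W)\quad\text{and}\quad
e^{isK_2}X\O\in D(e^{-\l K})
\]
for all $s$ in some neighbourhood of $0$, which may depend on $X$.

\begin{Thm}\label{half}
Let $\cA$ be a local net with $d\geq2$. Then
\[
\D^{it}X\D^{-it}=e^{-2\pi itK}Xe^{2\pi itK},\qquad
X\in\gF_{\pi/2},\ t\in\br .
\]
If $\O$ is cyclic for the algebra generated by $\gF_{\pi/2}$, then
$\D=e^{-2\pi K}$ and the spectrum condition holds.
\end{Thm}
\begin{proof}
Restrict $U$ to the Lorentz group of the variables $x_0,x_1,x_2$. The
rotation by $\pi$ maps $W$ onto $W'$, so $Z\cM Z^*\subset\cM'$. By
Proposition \ref{key}, $X\O\in\ker L$ for $X\in\gF_{\pi/2}$. The
unitaries $e^{2\pi itL}=e^{2\pi itK}\D^{it}$ normalize $\cM$ and $\O$ is
separating, so they commute with $X$. This is the first assertion. They
then fix $Y\O$ for every $Y$ in the algebra generated by $\gF_{\pi/2}$,
so cyclicity gives $L=0$. The spectrum condition follows from Theorem
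\ref{wedge}.
\end{proof}

\begin{Cor}\label{cones}
Let $\cA$ be a local net with $d\geq2$, and let $\cO\subset W$ be a
double cone or a spacelike cone. Assume that $\O$ is cyclic for the
algebras of all regions of the same kind. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\D=e^{-2\pi K}$.
\item[$(ii)$] $\cA(\cO)\O\subset D(e^{-\frac\pi2K})$.
\end{itemize}
\end{Cor}
\begin{proof}
$(i)\Rightarrow(ii)$ is clear. For the converse, choose a smaller region
$\cO_0$ of the same kind with $\L_2(s)\cO_0\subset\cO$ for small $s$.
For a spacelike cone this is done by narrowing $\cO$ and moving its apex
into the interior. Then $\cA(\cO_0)_{sa}\subset\gF_{\pi/2}$ and Theorem
\ref{half} applies.
\end{proof}

We turn to translated wedges, and first collect two facts on positive
energy nets in any dimension. Set $K_0=G/2\pi$. Borchers' theorem
\cite{Bo92} states that
\[
e^{itK_0}T(x)e^{-itK_0}=T(\L(t)x),
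\]
so $L$ commutes with the translations. Next, let $K'$ be either $K$ or
$K_0$, and let $a\geq0$, $0\leq\theta\leq\pi$ and
$\eta\in D(e^{-\theta K'})$. Then $T(ae_1)\eta\in D(e^{-\theta K'})$ and
\begin{equation}\label{damp}
e^{-\theta K'}T(ae_1)\eta
=T(a\cos\theta\,e_1)\,e^{-a\sin\theta\,P_0}\,e^{-\theta K'}\eta .
\end{equation}
Indeed $\im\L(z)e_1$ lies in the closed forward cone for
$0\leq\im z\leq\pi$. Hence $T(a\L(z)e_1)e^{izK'}\eta$ is a bounded
continuous extension of $e^{itK'}T(ae_1)\eta$ to the strip
$0\leq\im z\leq\theta$, holomorphic inside.

We also need the following standard observation.

\begin{Lemma}\label{null}
Let $d\geq2$ and let $N$ be a linear hyperplane in momentum space. The
spectral projection of $T$ for $N\setminus\{0\}$ is zero.
\end{Lemma}
\begin{proof}
The Lorentz group acts irreducibly on $\br^{d+1}$. So for $p\neq0$ the
set $\{g:gp\in N\}$ is a proper analytic subset of $SO_0(1,d)$, and has
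Haar measure zero. Let the spectral measure of $\xi$ be carried by
$N\setminus\{0\}$. By Fubini's theorem, that of $U(g)\xi$ vanishes on
$N$ for almost every $g$. Thus $(U(g)\xi,\xi)=0$ almost everywhere, and
$\xi=0$ by continuity.
\end{proof}

\begin{Thm}\label{shift}
Let $\cA$ be a local positive energy net with $d\geq2$, and let $\O$ be
cyclic for the algebras of spacelike cones. The following are
equivalent:
\begin{itemize}
\item[$(i)$] $\D=e^{-2\pi K}$.
\item[$(ii)$] $\cA(W+x)\O\subset D(e^{-\l K})$ for some $x\in W$ and
some $\l>0$.
\end{itemize}
\end{Thm}
\begin{proof}
Only $(ii)\Rightarrow(i)$ needs a proof. Shrinking the wedge and $\l$,
we may suppose that $x=ae_1$ with $a>0$ and that $\l\leq\pi/2$. By the
closed graph theorem, $\|e^{-\l K}X\O\|\leq C\|X\|$ on $\cA(W+x)$.

By Lemma \ref{null}, $T(se_2)$ is an ergodic flow for $\cA(W+x)$. It
commutes with $K$, and the modular operator of this algebra is
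$T(x)\D T(-x)$. We apply Lemma \ref{L2} to $B=e^{-\l K}F_n$, with $F_n$
the spectral projection of $K$ for $[-n,n]$, and let $n\to\infty$. This
gives
\begin{equation}\label{shiftL2}
\|e^{-\l K}T(ae_1)\eta\|^2\leq
C^2\big(\|\eta\|^2+\|e^{-\pi K_0}\eta\|^2\big),
\qquad\eta\in D(e^{-\pi K_0}).
\end{equation}

By Lemma \ref{null} again, $P_0\pm P_1$ are injective on $\O^\perp$.
There we may write $P_0=m\cosh\vartheta$ and $P_1=m\sinh\vartheta$, with
commuting selfadjoint operators $m\geq0$ and $\vartheta$. The group
$e^{itK_0}$ translates $\vartheta$, while $m$ and $L$ commute with
$\vartheta$, with $K_0$ and with each other. By the Stone-von Neumann
theorem, $\O^\perp=L^2(\br)\otimes\cH_1$. Here $\vartheta$ and $K_0$ act
on the first factor as position and, up to a sign, momentum, and $m,L$
act on the second factor.

Take $\eta=g\otimes\kappa$, with $g$ a fixed Gaussian and $\kappa$ of
bounded spectral support for $(m,L)$. By (\ref{damp}),
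\[
\|e^{-\l K}T(ae_1)\eta\|
=\|e^{-a\sin\l\,m\cosh\vartheta}(e^{-\l K_0}g\otimes e^{-\l L}\kappa)\|
\geq c\,\|e^{-2am-\l L}\kappa\| ,
\]
where $c>0$ is the norm of the restriction of the nonzero entire
function $e^{-\l K_0}g$ to $\{\cosh\vartheta\leq2\}$. The right side of
(\ref{shiftL2}) is a constant multiple of $\|\kappa\|^2$. Hence
$\l L+2am$ is bounded below. Set $b=\pi a/\l$. As $P_0\geq m$, the
operator $\frac\pi2L+bP_0$ is bounded below too.

For $X\in\cA(W)$, formula (\ref{damp}) now gives
\[
e^{-\frac\pi2K_0}T(be_1)X\O=e^{-bP_0}\D^{1/4}X\O\in D(e^{-\frac\pi2L}).
\]
So $\cA(W+be_1)\O\subset D(e^{-\frac\pi2K})$, and we apply Corollary
\ref{cones} to a spacelike cone in $W+be_1$.
\end{proof}

\subsection{Optimality of the exponents}
The examples are second quantized nets. With a closed real subspace $H$
of a one-particle space one associates the von Neumann algebra generated
by the Weyl operators $w(h)$, $h\in H$. If $H$ is standard, the Fock
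vacuum is cyclic and separating, and its modular operator is the second
quantization of that of $H$ \cite{EO}.

Let $\mathfrak h_0$, $u_0$ and $H_0(\cO)$ be the one-particle space, the
Poincar\'e representation and the local real subspaces of the neutral
free scalar field of mass $1$. The subspaces $H_0(\cO)$ are standard for
double cones, spacelike cones and wedges. The modular operator of
$H_0(W)$ is $e^{-2\pi k_0}$, with $k_0$ the boost generator \cite{BW}.
Given a real Hilbert space $\cV$, we put
\[
H(\cO)=\overline{H_0(\cO)\otimes\cV}\subset\mathfrak h_0\otimes\cV_\bc .
\]
This describes $\dim\cV$ independent copies of the field. The resulting
algebras are local, and $H(W)$ has Tomita operator $je^{-\pi k_0}$,
where $j$ is its modular conjugation and we omit identity factors.

\begin{Prop}\label{ex1}
Let $d\geq1$, $0<\l<\pi$ and $a>0$. There is a positive energy net,
local if $d=1$ and with $\O$ cyclic for all double cones, such that
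$\D\neq e^{-2\pi K}$ and
\[
\|e^{-\l K}X\O\|\leq\|X\|,\qquad X\in\cA(W+ae_1).
\]
In particular $\pi$ cannot be lowered in condition $(ii)$ of
{\rm\cite[Thm.~2.2]{GL}}, and both locality and $d\geq2$ are needed in
Corollary \ref{cones} and Theorem \ref{shift}.
\end{Prop}
\begin{proof}
Take $\cV=\br^2$ and let $e^{itq}$ be its rotation group, so that $q$
has eigenvalues $\pm1$. This group preserves $H(W)$, hence $jqj=-q$. Set
$\mu=a\sin\l/\l$.

For $d=1$ we keep the subspaces $H(\cO)$ and use the representation
$u(x,\L(t))=u_0(x,\L(t))\otimes e^{it\mu q}$. Its boost generator is
$k_0+\mu q$.

For $d\geq2$ we keep the representation $u_0\otimes1$ and use the
subspaces $e^{-\pi\mu q/2}H(\cO)$. They are standard and covariant,
because $e^{-\pi\mu q/2}$ is bounded, invertible and commutes with the
representation. The Tomita operator for $W$ becomes
\[
e^{-\pi\mu q/2}\,je^{-\pi k_0}\,e^{\pi\mu q/2}=je^{-\pi(k_0-\mu q)} .
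\]

In both cases $L=\mu\,{\rm d}\Gamma(q)\neq0$. Each particle has energy
at least $1$, so $|L|\leq\mu P_0$, and $\l L+a\sin\l\,P_0\geq0$. For
$X\in\cA(W)$, formula (\ref{damp}) with $K'=K_0$ gives
\[
\|e^{-\l K}T(ae_1)X\O\|
=\|e^{-\l L-a\sin\l\,P_0}\D^{\l/2\pi}X\O\|
\leq\|\D^{\l/2\pi}X\O\|\leq\|X\| .\qedhere
\]
\end{proof}

The net in the next proposition is an infinite-component field of the
type introduced by Streater \cite{Str}. Such nets are known to violate
(\ref{BW}), see \cite{LMR,Mo}. What we have to check is the domain
condition.

\begin{Prop}\label{ex2}
Let $d\geq2$. There is a local positive energy net, with $\O$ cyclic for
all double cones, such that $\D\neq e^{-2\pi K}$ and the following
holds. For every $0<\l<\pi/2$ and every double cone $\cO$ with closure
in $W$, the linear span of $\gF_\l$ contains a weakly dense
$^*$-subalgebra of $\cA(\cO)$. Thus $\pi/2$ cannot be lowered in Theorem
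\ref{half}.
\end{Prop}
\begin{proof}
Consider the real functions on the forward null cone that are
homogeneous of degree $-(d-1)/2$, with the $L^2$ norm on the sphere
$\zeta_0=1$. The Lorentz group acts on them by an orthogonal
representation $\rho$. Let $\cV$ be the closed span of the functions
\[
v_y(\zeta)=(y\cdot\zeta)^{-(d-1)/2},
\]
where $y$ runs over the future unit hyperboloid. We have
$\rho(g)v_y=v_{gy}$. Take the subspaces $H(\cO)$ with the representation
$u=u_0\otimes\rho$. If $l$ is the boost generator of $\rho$ on
$\cV_\bc$, then $L={\rm d}\Gamma(1\otimes l)\neq0$.

Let $Y_\l$ be the set of points $y$ of the hyperboloid for which
\[
(y_0\cos\l,\,y_1\cos\l,\,y_2,\dots,y_d)
\]
is timelike. It is an open neighbourhood of $e_0$. Since $y\mapsto v_y$
is real analytic, the vectors $v_y$, $y\in Y_\l$, are total in $\cV$.
For $y\in Y_\l$ the real part of $\L(z)y$ is future timelike on a
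neighbourhood of the strip $|\im z|\leq\l$. So $z\mapsto v_{\L(z)y}$ is
holomorphic there, and $v_y\in D(e^{-\l l})$.

Let $h$ be a finite sum of vectors $f\otimes v_y$ with $f\in H_0(\cO)$
and $y\in Y_\l$. For small $s$, the vector $h_s=u(\L_2(s))h$ is a finite
sum of vectors $f'\otimes v_{y'}$ with
$f'\in H_0(W)\subset D(e^{-\l k_0})$ and $y'\in Y_\l$. Hence $h_s$ lies
in $H(W)$ and in the domain of $e^{-\l(k_0+l)}$. The coherent vectors
$w(\pm h_s)\O$ then lie in $D(e^{-\l K})$. So the real and imaginary
parts of $w(h)$ belong to $\gF_\l$. The vectors $h$ form a dense real
subspace of $H(\cO)$, so the operators $w(h)$ span a weakly dense
$^*$-subalgebra of $\cA(\cO)$.
\end{proof}

\section{Conclusion}
Guido and Longo asked how close $\b$-holomorphic states are to
equilibrium. By Corollary \ref{holo}, the faithful ergodic ones are
equilibrium states. For the Rindler wedge, their result that the Hawking
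temperature is minimal becomes a uniqueness statement: if the vacuum is
$\b$-holomorphic for any $\b>0$, it is KMS at inverse temperature
$2\pi$. If it is not KMS at that temperature, then operations in the
wedge can extract arbitrarily much boost energy with probability
arbitrarily close to $1$.

One case is not settled here. Let the net be local, let $d\geq2$, and
suppose that (\ref{EB}) holds for the {\it whole} algebra of a double
cone or of a general spacelike cone, with some $\l<\pi/2$. We do not
know whether (\ref{BW}) follows. Proposition \ref{ex2} does not provide
a counterexample, but it shows that a proof must use more than the
domain condition on a dense subalgebra. The proof of Theorem
\ref{shift} does not apply, since it needs a region invariant under a
translation along the edge.

\begin{thebibliography}{99}
\bibitem{BW} J.~J. Bisognano, E.~H. Wichmann, {\it On the duality
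condition for a Hermitian scalar field}, J. Math. Phys. {\bf 16} (1975),
985--1007.
\bibitem{Bo92} H.-J. Borchers, {\it The CPT-theorem in two-dimensional
theories of local observables}, Commun. Math. Phys. {\bf 143} (1992),
315--332.
\bibitem{Bo98} H.-J. Borchers, {\it On Poincar\'e transformations and
the modular group of the algebra associated with a wedge}, Lett. Math.
Phys. {\bf 46} (1998), 295--301.
\bibitem{Bo00} H.-J. Borchers, {\it On revolutionizing quantum field
theory with Tomita's modular theory}, J. Math. Phys. {\bf 41} (2000),
3604--3673.
\bibitem{DM} W. Dybalski, V. Morinelli, {\it The Bisognano-Wichmann
property for asymptotically complete massless QFT}, arXiv:1909.12809.
\bibitem{EO} J.-P. Eckmann, K. Osterwalder, {\it An application of
Tomita's theory of modular Hilbert algebras: duality for free Bose
fields}, J. Funct. Anal. {\bf 13} (1973), 1--12.
\bibitem{FNO} J. Frahm, K.-H. Neeb, G. \'Olafsson, {\it Nets of standard
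subspaces on non-compactly causal symmetric spaces}, arXiv:2303.10065.
\bibitem{GL} D. Guido, R. Longo, {\it Natural energy bounds in quantum
thermodynamics}, Commun. Math. Phys. {\bf 218} (2001), 513--536;
arXiv:math/0010019.
\bibitem{Ha} U. Haagerup, {\it The Grothendieck inequality for bilinear
forms on C$^*$-algebras}, Adv. Math. {\bf 56} (1985), 93--116.
\bibitem{KS} B. Kr\"otz, R.~J. Stanton, {\it Holomorphic extensions of
representations I: automorphic functions}, Ann. of Math. {\bf 159}
(2004), 641--724.
\bibitem{Ku} B. Kuckert, {\it $\beta$-boundedness, semipassivity, and
the KMS-condition}, arXiv:math-ph/0111037.
\bibitem{LMR} R. Longo, V. Morinelli, K.-H. Rehren, {\it Where infinite
spin particles are localizable}, arXiv:1505.01759.
\bibitem{Mo} V. Morinelli, {\it The Bisognano-Wichmann property on nets
of standard subspaces, some sufficient conditions}, arXiv:1703.06831.
\bibitem{MNO} V. Morinelli, K.-H. Neeb, G. \'Olafsson, {\it Orthogonal
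pairs of Euler elements II: geometric Bisognano-Wichmann and
spin-statistics theorems}, arXiv:2603.26390.
\bibitem{Mu} J. Mund, {\it The Bisognano-Wichmann theorem for massive
theories}, Ann. Henri Poincar\'e {\bf 2} (2001), 907--926.
\bibitem{Pi} G. Pisier, {\it Grothendieck's theorem for noncommutative
C$^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct.
Anal. {\bf 29} (1978), 397--415.
\bibitem{PW} W. Pusz, S.~L. Woronowicz, {\it Passive states and KMS
states for general quantum systems}, Commun. Math. Phys. {\bf 58}
(1978), 273--290.
\bibitem{St} E. St{\char28}rmer, {\it Spectra of ergodic
transformations}, J. Funct. Anal. {\bf 15} (1974), 202--215.
\bibitem{Str} R.~F. Streater, {\it Local fields with the wrong
connection between spin and statistics}, Commun. Math. Phys. {\bf 5}
(1967), 88--96.
\bibitem{Ta} M. Takesaki, {\it Theory of Operator Algebras I}, Springer,
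1979.
\end{thebibliography}
\end{document}
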